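\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem*{CondN}{Condition N}
\newtheorem*{CondL}{Condition L}
\newtheorem*{CondR}{Condition R}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\sE}{{\mathbb E}}
\newcommand{\sEE}{{\mathbb E}^\circ}
\newcommand{\sM}{{\mathbb M}}
\newcommand{\sR}{{\mathbb R}}
\newcommand{\sZ}{{\mathbb Z}}
\newcommand{\hh}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\veps}{\varepsilon}
\newcommand{\ind}[1]{1_{\{#1\}}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Time Reversal of PDMPs]{Time Reversal of Piecewise Deterministic Markov Processes without Absolute Continuity Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

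\begin{abstract}
We show that the time reversal of a non-explosive piecewise deterministic Markov process, with any initial distribution, is piecewise deterministic and Markov, and we find its parameters. The reversed jumps need not have an intensity. For stationary processes with locally Lipschitz vector fields and locally bi-Lipschitz jumps on open sets we prove that the intensity always exists. For analytic processes in dimension $d$ with invertible, unforced jumps and any initial distribution, it describes all but at most $d$ jumps, and this bound is optimal.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the process $X^\star_t=X_{(T-t)-}$, where $X$ is a piecewise deterministic Markov process (PDMP). We ask what $X^\star$ is when nothing is known about the distribution of $X$, and when its jumps have an intensity.

The Markov property of reversed processes is a classical subject (\cite{Naga,CW}). For PDMPs in the sense of Davis \cite{Davis}, with jump intensity $\la$, jump measure $\mu_x$, stationary distribution $\nu$ and boundary measure $\sigma$, L\"opker and Palmowski \cite[Proposition 4, Theorem 2]{LP} proved that $X^\star$ is a process of the same type and that
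\begin{equation}\label{LP}
\mu_x(dy)\big(\la(x)\nu(dx)+\sigma(dx)\big)=\mu^\star_y(dx)\big(\la^\star(y)\nu(dy)+\sigma^\star(dy)\big).
\end{equation}
They assume a finite mean number of jumps, continuity of $\la$, continuity of $\mu_x$ along the flow, and a uniform bound on jumps from the boundary into its neighbourhood. Their decisive hypothesis concerns the stationary distribution of the state just after a jump. In the interior of the state space it must have a density with respect to $\nu$ (their Condition (D$_1$)), and this density must be locally integrable along the flow (D$_2$). Since $\nu$ is rarely known, this is hard to check. An example in \cite{LP} shows that it can fail, and the theorem then gives no information.

Other results on reversal also produce an intensity and therefore need hypotheses that guarantee one. Faggionato, Gabrielli and Ribezzi Crivellari \cite{FGR} treat randomly switched vector fields with a positive $C^1$ stationary density. Conforti and L\'eonard \cite{CL} derive a flux equation for non-stationary Markov processes with jumps. Bertazzi et al.\ \cite[Proposition 1]{Bert} adapt it to PDMPs without boundary, under a continuous, integrable jump rate and technical conditions which include one on the domain of the generator.

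There are three sections. The rest of this one introduces general PDMPs, in which the time to the next jump may have any distribution (see Jacod and Skorokhod \cite{JS} and Liu, Jiao and Liu \cite{LJL}), and studies their jumps. Flows are always invertible, so trajectories do not merge.

In Section 2 we reverse every non-explosive general PDMP, from any initial distribution (Theorem \ref{main}). If $X$ is stationary, the reversed parameters do not depend on time and an analogue of \eqref{LP} holds with no further hypothesis (Theorem \ref{stat}). We then separate the jumps that are governed by an intensity after reversal from the others, which we call singular (Theorem \ref{haz}). It follows that (D$_1$) alone is necessary and sufficient for a stationary Davis process to reverse to a Davis process.

In Section 3 we show that in finite dimension singular jumps are exceptional. For stationary processes with locally bi-Lipschitz jumps on open sets, (D$_1$) is always true, and transversal reflection at a boundary is allowed (Theorem \ref{auto}). No density, ergodicity, moment or bracket condition is involved. For analytic processes in dimension $d$ and any initial distribution we prove (Theorem \ref{count}) that almost surely, up to any time,
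\[
\#\{\text{singular jumps}\}\le d+\#\{\text{forced jumps}\}+\text{sum of the coranks of the jump maps}.
\]
Examples show that each term is needed with the stated coefficient, that analyticity cannot be replaced by $C^\infty$, and that Theorem \ref{auto} is false without stationarity, without invertibility and without openness.

Condition (N) below is assumed throughout. Conditions (L) and (R) are used only in Section 3.

\subsection{Preliminaries}
Let $\sM$ be a standard Borel space with a Borel flow $\hh:\sM\times\sR\to\sM$, and let the state space $\sE\subseteq\sM$ be a Borel set. A \emph{survival function} is a Borel map $F:\sE\times[0,\infty)\to[0,1]$ such that $F(x,\cdot)$ is non-increasing and right-continuous, $F(x,0)=1$, and
\begin{equation}\label{coc}
F(x,s)>0\quad\Longrightarrow\quad \hh(x,s)\in\sE,\quad F(x,s+t)=F(x,s)F(\hh(x,s),t).
\end{equation}
We put $F(x,\cdot)=0$ for $x\notin\sE$. A \emph{jump measure} is a probability kernel $\mu_x(dy)$ from $\sM$ to $\sE$.

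The PDMP with parameters $(\hh,F,\mu)$ is built from $T_0=0$ and $Q_0=X_0$ as follows. Given the past, $T_k-T_{k-1}\in(0,\infty]$ exceeds $t$ with probability $F(Q_{k-1},t)$. The state before the $k$th jump is $W_k=\hh(Q_{k-1},T_k-T_{k-1})$, and the state $Q_k$ after it has distribution $\mu_{W_k}$. On $[T_k,T_{k+1})$ we set $X_t=\hh(Q_k,t-T_k)$. The symbol $X_{t-}$ means $W_k$ if $t=T_k$ and $X_t$ otherwise. Jump times are regarded as part of the path, so jumps of size zero are harmless. By \eqref{coc}, $X$ is a Markov process. We write $\nu_t$ for the distribution of $X_t$.

\begin{CondN}
For the given initial distribution, $T_k\to\infty$ almost surely.
\end{CondN}

A \emph{Davis process} is the following special case. The set $\sEE$ is open in a finite disjoint union of Euclidean spaces of dimension at most $d$, and $\hh$ is the flow of a vector field $r$. The active boundary $\Gamma$ and the passive boundary $\Gamma^\star$ consist of the points of $\partial\sEE$ at which trajectories leave and enter $\sEE$, and $\sE=\sEE\cup\Gamma^\star$. The field $r$ is locally Lipschitz on an open set $\Omega\supseteq\sE\cup\Gamma$. With $\tau(x)=\inf\{t>0:\hh(x,t)\notin\sEE\}$,
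\[
F(x,t)=\ind{t<\tau(x)}\exp\Big(-\int_0^t\la(\hh(x,s))\,ds\Big),
\]
where $\la\ge0$ is Borel and the integral is finite for small $t$. A jump is \emph{forced} if $W_k\in\Gamma$ and \emph{voluntary} if $W_k\in\sEE$. The field need not be complete: we obtain $\sM$ from $\Omega$ by attaching a half-line to each end of an orbit that is reached in finite time.

We treat two situations together. In the \emph{one-sided case} $\nu_0$ is arbitrary. We then record the start as a jump at time $0$ from an extra point $W_0=\dagger$, with $\mu_\dagger=\nu_0$.

In the \emph{stationary case} $\nu_t=\nu$ for all $t$, and we extend $X$ to a stationary process indexed by $\sR$. A first or last jump time would have a translation invariant distribution. So almost surely there are either no jumps, or the jump times are unbounded in both directions. The first event agrees a.s.\ with the event that there is no jump up to time $n$, and hence $F(X_n,\infty)=1$ on it. Up to a null set it is therefore the event that $X$ moves in the $\hh$-invariant set
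\[
\sM_\infty=\{x:F(\hh(x,n),\infty)=1\text{ for all }n\in\sZ\}.
\]
On $\sM_\infty$ reversal is trivial, with $F^\star=1$ and $\la^\star=0$. In the proofs we condition $X$ to stay outside $\sM_\infty$. In both cases, then, every jump other than the one from $\dagger$ has a predecessor.

\subsection{The embedded processes}
Let
\[
J(dt,dx,dy)=E\sum_k\delta_{(T_k,W_k,Q_k)}(dt,dx,dy),
\]
where the sum is over all jumps. Its marginals in $(t,x)$ and $(t,y)$ are called $J_W$ and $J_Q$, and $J=J_W(dt,dx)\mu_x(dy)$. We do not assume that these measures are finite on bounded time intervals. Put $\chi(y)=\int_0^\infty e^{-s}F(y,s)\,ds$, which is positive exactly on $\sE$.

\begin{Proposition}\label{fin}
We have $\int e^{-|t|}\chi(y)\,J_Q(dt,dy)\le2$, and $J_Q$ and $J_W$ are $\sigma$-finite. In the stationary case $J=dt\,\xi(dx,dy)$, where $\xi$ has $\sigma$-finite marginals $\xi_W$, $\xi_Q$ and is invariant for the Markov chain $(W_k,Q_k)$.
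\end{Proposition}

\begin{proof}
For each $q$ at most one $k$ satisfies $T_k\le q<T_{k+1}$. Hence
\[
\int\ind{t\le q}F(y,q-t)\,J_Q(dt,dy)\le1 .
\]
Integrating against $e^{-|q|}dq$ and using $e^{-|q|}\ge e^{-|t|}e^{-(q-t)}$ gives the bound. It also shows that the positive function $e^{-|t|}\int\chi\,d\mu_x$ is $J_W$-integrable.

In the stationary case $\chi(y)J$ is invariant under time shifts and finite on bounded time intervals, which gives the product form. Let $f\geq0$ and let $h$ be a probability density on $\sR$. Conditioning each term of $E\sum_kh(T_k)f(W_k,Q_k)=\int f\,d\xi$ on the preceding jump yields
\[
\int f\,d\xi=\iint E_y\big(h(t+T_1)f(W_1,Q_1)\big)\,dt\,\xi_Q(dy)=\int E_yf(W_1,Q_1)\,\xi_Q(dy).\qedhere
\]
\end{proof}

For a stationary Davis process $\xi_W=\la\nu+\sigma$, where $\sigma=\xi_W|_\Gamma$ is the boundary measure.

We now use coordinates in which the process is constant between jumps. Write $z_u=\hh(z,u)$, and let $I(du,dz)$ be the image of $J_Q$ under $(u,y)\mapsto(u,\hh(y,-u))$. Disintegrating the finite measure $e^{-|u|}\chi(z_u)I(du,dz)$ over its $z$-marginal $m$, we obtain
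\begin{equation}\label{dis}
I(du,dz)=m(dz)I_z(du),\qquad \int e^{-|u|}\chi(z_u)\,I_z(du)=1,
\end{equation}
where $I_z$ is carried by $\{u:z_u\in\sE\}$, and also by $[0,\infty)$ in the one-sided case. On an exceptional $m$-null set we take $I_z=0$. Thus $I_z$ describes the times at which the process enters the line $u\mapsto(u,z_u)$.

Let $S_z(u,t)=F(z_u,t-u)$. By \eqref{coc}, $S_z(u,t)=S_z(u,v)S_z(v,t)$ for $u\le v\le t$. Define
\begin{gather*}
N_{z,t}(du)=\ind{u<t}S_z(u,t-)I_z(du),\qquad p_z(t)=N_{z,t}(\sR),\\
p^+_z(t)=\int_{(-\infty,t]}S_z(u,t)\,I_z(du).
\end{gather*}
Decomposing according to the last jump shows that $\hh(X_{t-},-t)$ and $\hh(X_t,-t)$ have distributions $p_z(t)m(dz)$ and $p_z^+(t)m(dz)$ (for $t>0$ in the one-sided case). Also
\begin{equation}\label{cdf}
N_{z,t}((-\infty,u])=p^+_z(u)S_z(u,t-),\qquad u<t.
\end{equation}
A measure does not charge the set on which its distribution function vanishes, so $N_{z,t}(p_z^+=0)=0$. If $z_u\in\sE$, then $S_z(u,t-)>0$ for some rational $t>u$. Therefore
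\begin{equation}\label{pos}
p^+_z(u)>0\quad\text{for $I_z$-almost every }u.
\end{equation}

For $z_u\in\sE$ let $P_{z,u}$ be the measure on $(u,\infty)$ with $P_{z,u}((u,t])=1-S_z(u,t)$. The measure $\Pi_z(du,dt)=I_z(du)P_{z,u}(dt)$ describes the entrance and exit times of the visits to the line $z$. Let $O_z(dt)$ be its second marginal. Since every jump from a point of $\sM$ has a predecessor, $m(dz)O_z(dt)$ is the image of $J_W|_{\sR\times\sM}$ under $(t,x)\mapsto(t,\hh(x,-t))$.

\begin{Proposition}\label{seg}
For $m$-almost every $z$ we have $0<p_z(t)<\infty$ for $O_z$-almost every $t$, and
\[
\Pi_z(du,dt)=O_z(dt)\,\frac{N_{z,t}(du)}{p_z(t)}.
\]
\end{Proposition}

\begin{proof}
By Proposition \ref{fin}, $O_z$ is $\sigma$-finite for $m$-almost every $z$. Fix such a $z$ and drop it from the notation. For $u<v<t$ we have $P_u(dt)=S(u,v)P_v(dt)$ and $S(u,t-)=S(u,v)S(v,t-)$. So, whatever the order of $u$ and $v$,
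\[
S(v,t-)P_u(dt)=S(u,t-)P_v(dt)\quad\text{on }\{t>\max(u,v)\}.
\]
Multiplying by $I(du)I(dv)$ and integrating out $v$ gives
\[
p(t)\,\Pi(du,dt)=O(dt)N_t(du).
\]
Choose positive functions $f$ and $g$ that are integrable for $I$ and $O$ respectively. As $N_t\le I$, the right side integrates $f(u)g(t)$. Hence $p(t)<\infty$ $\Pi$-almost everywhere. Finally $S(u,t-)>0$ for $P_u$-almost every $t$, so \eqref{cdf} and \eqref{pos} give $p(t)>0$ $\Pi$-almost everywhere.
\end{proof}

\section{The reversed process}

\subsection{Definition}
Fix $T>0$ and let $X^\star_s=X_{(T-s)-}$, where $0\le s<T$ in the one-sided case and $s\ge0$ in the stationary case. Put $U_0=T$, let $U_1>U_2>\dots$ be the jump times of $X$ strictly before $T$, and let $V_j=X_{U_j-}$. In the one-sided case this sequence ends with $(0,\dagger)$. At time $T-U_j$ the process $X^\star$ is at $V_j$, and it follows the flow $\hh^\star(x,s)=\hh(x,-s)$ until time $T-U_{j+1}$.

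For a time $t$ and a state $x$ let $z=\hh(x,-t)$. Let $\sE^\star_t$ be the set of $x$ for which $0<p_z(t)<\infty$, and define
\begin{equation}\label{Fstar}
F^\star_t(x,s)=\frac{N_{z,t}((-\infty,t-s))}{p_z(t)},\qquad x\in\sE_t^\star,\ s\ge0.
\end{equation}
Since $J_Q$ is $\sigma$-finite, there is a probability kernel $\mu^\star$, unique $J_Q$-almost everywhere, such that
\begin{equation}\label{flux}
J_W(dt,dx)\,\mu_x(dy)=J_Q(dt,dy)\,\mu^\star_{t,y}(dx).
\end{equation}
These objects are indexed by the time of the original process and do not depend on $T$.

\subsection{The parameters of the reversed process}

\begin{Theorem}\label{main}
Under Condition {\rm(N)}, $X^\star$ is a time-inhomogeneous PDMP with parameters $(\hh^\star,F^\star,\mu^\star)$. That is:
\begin{enumerate}
\item[(a)] For $x\in\sE^\star_t$ the function $F_t^\star(x,\cdot)$ is non-increasing, right-continuous and equal to $1$ at $0$. If $F^\star_t(x,s)>0$, then $x'=\hh(x,-s)\in\sE^\star_{t-s}$ and
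\[
F^\star_t(x,s+s')=F_t^\star(x,s)F^\star_{t-s}(x',s').
\]
\item[(b)] On $\{V_j\ne\dagger\}$ we have $V_j\in\sE^\star_{U_j}$ almost surely. Given $(U_i,V_i)_{i\le j}$, the time $U_j-U_{j+1}$ exceeds $s$ with probability $F^\star_{U_j}(V_j,s)$. Given also $U_{j+1}$, the state $V_{j+1}$ has distribution $\mu^\star_{U_{j+1},y}$, where $y=\hh(V_j,U_{j+1}-U_j)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) The first sentence is clear from \eqref{Fstar}. Let $v=t-s$. The product rule for $S_z$ gives
\[
S_z(u,t-)S_z(u',v-)=S_z(u',t-)S_z(u,v-),\qquad u,u'<v.
\]
If $F_t^\star(x,s)>0$, we can choose $u'<v$ with $S_z(u',t-)>0$. It follows that the restriction of $N_{z,t}$ to $(-\infty,v)$, which is finite and non-zero, is a positive multiple of $N_{z,v}$. This proves (a).

(b) Let $K$ be the one-step kernel for $(U_j,V_j)$ described in the statement, with $K((t,x),\cdot)=0$ if $x\notin\sE_t^\star$. For Borel $f,h\ge0$ write
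\[
\mu^\star f(u,y)=\int f(u,x)\,\mu^\star_{u,y}(dx),\qquad \widehat h(u,y)=E_y\big(h(u+T_1,W_1);\,T_1<\infty\big).
\]
By \eqref{flux} and Proposition \ref{seg},
\begin{align}
\int f(u,x)\widehat h(u,y)\,J(du,dx,dy)
&=\int m(dz)\int\mu^\star f(u,z_u)\,h(t,z_t)\,\Pi_z(du,dt)\notag\\
&=\int h\,Kf\,dJ_W.\label{one}
\end{align}
Proposition \ref{seg} also shows that a.s.\ $W_k\in\sE^\star_{T_k}$ whenever $W_k\ne\dagger$.

Put $Y_k=(T_k,W_k)$. We claim that for $n\ge0$ and Borel $h,f_1,\dots,f_n\ge0$
\begin{equation}\label{many}
E\sum_kh(Y_k)f_1(Y_{k-1})\cdots f_n(Y_{k-n})=\int h\,K(f_1K(f_2\cdots Kf_n))\,dJ_W,
\end{equation}
where terms that involve a non-existent jump are zero. For $n=0$ this is the definition of $J_W$. For $n\ge1$, condition the $k$th term on the history up to $Y_{k-1}$. This replaces $h(Y_k)$ by $\int\widehat h(T_{k-1},y)\mu_{W_{k-1}}(dy)$. After a shift of the index, the case $n-1$ turns the sum into the left side of \eqref{one} with $f=f_1K(f_2\cdots Kf_n)$. So \eqref{many} follows by induction.

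Now let $h\ge0$ be a Borel function on $\sM$ and put
\[
\widetilde h(u,y)=\ind{u<T}F(y,(T-u)-)\,h(\hh(y,T-u)).
\]
We sum over the index of the last jump before $T$ and use \eqref{many} in the same way. With the same $f$ we get
\begin{align*}
E\Big(h(V_0)\prod_{j=1}^nf_j(U_j,V_j)\Big)
&=\int f(u,x)\widetilde h(u,y)\,J(du,dx,dy)\\
&=\int m(dz)\,h(z_T)\int\mu^\star f(u,z_u)\,N_{z,T}(du).
\end{align*}
The distribution of $\hh(V_0,-T)$ is $p_z(T)m(dz)$. Hence $V_0\in\sE_T^\star$ almost surely, and the last expression equals $E(h(V_0)Kf(T,V_0))$. So $(U_j,V_j)$ is a Markov chain with kernel $K$.
\end{proof}

\subsection{Stationarity}
In the stationary case we want one survival function that satisfies \eqref{coc} identically. Almost everywhere with respect to $\nu$ would not be enough, because $X^\star$ may jump into $\nu$-null sets such as $\Gamma$. We use a standard device for removing exceptional sets from equivariant maps (cf.\ \cite[Appendix B]{Zimmer}).

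\begin{Theorem}\label{stat}
The reversal of a stationary, non-explosive PDMP is a stationary, non-explosive PDMP. More precisely, the disintegration \eqref{dis} can be chosen so that $\sE_t^\star=\sE^\star$ and $F_t^\star=F^\star$ do not depend on $t$, and $X^\star$ has parameters $(\hh^\star,F^\star,\mu^\star)$, where
\begin{equation}\label{flux2}
\xi_W(dx)\,\mu_x(dy)=\xi_Q(dy)\,\mu^\star_y(dx).
\end{equation}
The invariant measures of the embedded chains satisfy $\xi^\star(B\times A)=\xi(A\times B)$.
\end{Theorem}

\begin{proof}
For $a\in\sR$ take the image of $I_{\hh(z,a)}$ under $u\mapsto u+a$. Its integral of $e^{-|u|}\chi(z_u)$ is at most $e^{|a|}$. Normalize this integral to $1$, unless the measure is zero, and call the result $I^a_z$. By stationarity $I$ is invariant under $(u,z)\mapsto(u-a,\hh(z,a))$. So $I_z^a$ is another version of the kernel in \eqref{dis}, and for each $a$ we have $I^a_z=I_z$ for $m$-almost every $z$.

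Let $\sM_0$ be the set of $z$ such that $I^a_z=I^b_z$ for Lebesgue-almost every $(a,b)$. By Fubini's theorem it is a Borel set of full $m$-measure. Put $I'_z=\int_0^1I_z^a\,da$ on $\sM_0$ and $I'_z=0$ elsewhere. Then $I'_z=I_z$ for $m$-almost every $z$.

For all $z,a,t$, the translate of $I^a_{\hh(z,t)}$ by $t$ is a positive multiple of $I_z^{a+t}$. Hence $\sM_0$ is $\hh$-invariant, and for \emph{all} $z$ and $t$ the translate of $I'_{\hh(z,t)}$ by $t$ is a positive multiple of $I'_z$. With this version, $N_{\hh(x,-t),t}$ is a positive multiple of the translate of $N_{x,0}$ by $t$. Thus $\sE^\star_t=\sE_0^\star$ and $F^\star_t=F^\star_0$.

Since $J=dt\,\xi$, a kernel satisfying \eqref{flux2} also satisfies \eqref{flux}. By Proposition \ref{seg}, $\xi_W$ is carried by $\sE^\star$. After a change on a $\xi_Q$-null set we therefore have $\mu_y^\star(\sE^\star)=1$ for all $y$. Now apply Theorem \ref{main}. Stationarity and non-explosion are inherited from $X$. The last statement holds because a jump of $X$ from $x$ to $y$ is a jump of $X^\star$ from $y$ to $x$.
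\end{proof}

If $\xi$ is finite and non-zero, normalizing it gives the relation $\pi(A,B)=\pi^\star(B,A)$ of \cite[Theorem 2]{LP}.

\subsection{The jump intensity}
Consider the Lebesgue decomposition
\begin{equation}\label{leb}
J_Q(dt,dy)=\la^\star(t,y)\,dt\,\nu_t(dy)+J^s(dt,dy).
\end{equation}
In the stationary case $\la^\star$ does not depend on $t$, $J^s=dt\,\xi^s$, and $\xi_Q=\la^\star\nu+\xi^s$ is the Lebesgue decomposition of $\xi_Q$ with respect to $\nu$.

Let $\Sigma$ be a $dt\,\nu_t$-null set that carries $J^s$. A jump, other than the one from $\dagger$, is called \emph{singular} if $(T_k,Q_k)\in\Sigma$. Almost surely this does not depend on the choice of $\Sigma$. We call a Borel subset of $\sR\times\sM$ \emph{thin} if every line $u\mapsto(u,z_u)$ meets it at a Lebesgue null set of times. Every path spends zero time in a thin set, so a jump into a fixed thin set is almost surely singular.

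\begin{Theorem}\label{haz}
The set $\Sigma$ can be chosen thin. For $m$-almost every $z$, the hazard measure of $X^\star$ on the line $z$, written in the time $u$ of the original process, is
\begin{equation}\label{hazard}
\frac{I_z(du)}{p^+_z(u)}=\la^\star(u,z_u)\,du+1_\Sigma(u,z_u)\frac{I_z(du)}{p_z^+(u)}\qquad\text{on }\{0<p_z^+<\infty\}.
\end{equation}
Consequently $X^\star$ has absolutely continuous hazard on $[0,T)$ if and only if $X$ almost surely has no singular jump in $(0,T)$.
\end{Theorem}

\begin{proof}
In the coordinates $(u,z)$ the measure $du\,\nu_u$ is $p_z^+(u)\,du\,m(dz)$. Remove from $\Sigma$ the points where $p^+_z(u)=0$, and the lines $z$ for which $\int1_\Sigma(u,z_u)p_z^+(u)\,du>0$. The first set is $I$-null by \eqref{pos}, and the lines form an $m$-null set. What remains is thin and carries $J^s$.

Suppose that $U_j=t$ and $V_j=z_t$. By Theorem \ref{main}, the hazard measure of $U_{j+1}$, with time running downwards, is $N_{z,t}(du)/N_{z,t}((-\infty,u])$ on the set of $u<t$ where the denominator is positive. By \eqref{cdf} this is $I_z(du)/p_z^+(u)$, and $0<p_z^+<\infty$ there. Disintegrating \eqref{leb} over $m$ gives \eqref{hazard}.

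The process almost surely visits no line from a given $m$-null set. So if $J^s$ vanishes on $(0,T)\times\sM$, then $X^\star$ has intensity $\la^\star$. Conversely, a jump time with absolutely continuous hazard avoids the null set of times at which its line meets $\Sigma$.
\end{proof}

For a stationary Davis process put $\tau^\star(x)=\inf\{s>0:\hh(x,-s)\notin\sEE\}$. We say that \emph{$X^\star$ is a Davis process} if there is a Borel function $\la^\star$ such that almost surely, at every state $x$ that $X^\star$ visits,
\begin{equation}\label{dav}
F^\star(x,s)=\ind{s<\tau^\star(x)}\exp\Big(-\int_0^s\la^\star(\hh(x,-u))\,du\Big),\qquad s\ge0.
\end{equation}
Nothing is required at other states, which do not affect the distribution of $X^\star$.

\begin{Corollary}\label{iff}
The reversal of a stationary Davis process is a Davis process if and only if
\begin{equation}\label{D}
\xi_Q|_{\sEE}\ll\nu .
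\end{equation}
In that case $\la^\star=d\xi_Q|_{\sEE}/d\nu$, and \eqref{LP} holds with $\sigma^\star=\xi_Q|_{\Gamma^\star}$.
\end{Corollary}

\begin{proof}
If $S_z(u,t-)>0$, then $z_v\in\sEE$ for $u<v<t$. So $F^\star(x,s)=0$ for $s\ge\tau^\star(x)$. Under \eqref{D} the last term of \eqref{hazard} vanishes while $z_u\in\sEE$. This gives \eqref{dav} at the states $V_j$, and Theorem \ref{main}(a) extends it to the other visited states. Conversely, under \eqref{dav} the jumps of $X^\star$ from $\sEE$ avoid the thin set $\Sigma$, so $\xi^s(\sEE)=0$. Since $\nu(\Gamma^\star)=0$, equation \eqref{flux2} becomes \eqref{LP}.
\end{proof}

\begin{remark}
Relation \eqref{D} is (D$_1$). The integrability required in (D$_2$) is automatic at all visited states, because $F^\star(x,0+)=1$.
\end{remark}

\section{Processes in Euclidean space}

\subsection{Introduction}
From now on $X$ is a Davis process. We want to control its singular jumps from the parameters alone. We write the jump measure as
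\[
\mu_x(A)=\int1_A(g_\alpha(x))\,\kappa(x,\alpha)\,\rho(d\alpha),\qquad x\in\sEE\cup\Gamma.
\]
Here $\rho$ is a $\sigma$-finite measure on a standard Borel space of marks, and $\kappa\ge0$ and $g$ are jointly Borel. Thus at the $k$th jump a mark $\alpha_k$ is drawn with density $\kappa(W_k,\cdot)$, and $Q_k=g_{\alpha_k}(W_k)$. We record the marks along with the path. Every jump measure has such a representation, and we use two alternative sets of regularity conditions.

\begin{CondL}\
\begin{enumerate}
\item[(L$_1$)] For every $\alpha$ the set $\{x\in\sEE:\la(x)\kappa(x,\alpha)>0\}$ is open, and $g_\alpha$ is a locally bi-Lipschitz map from it into $\sEE$.
\item[(L$_2$)] A possibly empty set $G\subseteq\Gamma\cup\Gamma^\star$, open in $\partial\sEE$, is given. Near each of its points $\sEE=\{b>0\}$ for a $C^1$ function $b$ with $r\cdot\nabla b\ne0$. For every $\alpha$ the set $\{x\in G\cap\Gamma:\kappa(x,\alpha)>0\}$ is open in $G$, and $g_\alpha$ is a locally bi-Lipschitz map from it into $G\cap\Gamma^\star$.
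\item[(L$_3$)] $\la$ is bounded near every point of $\sEE\cup G$.
\end{enumerate}
\end{CondL}

If there are no forced jumps, we take $G=\emptyset$. Then (L) holds as soon as $\la$ and the $\kappa(\cdot,\alpha)$ are continuous and the maps $g_\alpha:\sEE\to\sEE$ are locally bi-Lipschitz.

\begin{CondR}\
\begin{enumerate}
\item[(R$_1$)] $r$ is real analytic on $\Omega$, and each $g_\alpha$ is real analytic on an open set containing $\{x:\kappa(x,\alpha)>0\}$.
\item[(R$_2$)] $\{x\in\sE:\tau(x)<\infty\}$ is a disjoint union of Borel sets $H_1,H_2,\dots$, and on each $H_j$ the function $\tau$ agrees with an analytic function defined on an open set containing $H_j$.
\end{enumerate}
\end{CondR}

Under (R) the functions $\la$ and $\kappa$ are only Borel. Condition (R$_2$) is void if $\Gamma=\emptyset$. By the implicit function theorem it holds if the boundary is an analytic hypersurface transversal to $r$ near each point of $\Gamma$.

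The idea is to differentiate the position of the process with respect to its earlier jump times. The rank of this derivative is at most $d$. Roughly, a voluntary jump either raises the rank, or its time can be moved without changing the subsequent path, and in the second case it is not singular. This rank is familiar from control theory \cite{Suss}. In \cite{BH,BLMZ} a bracket condition makes it equal to $d$, which gives a Lebesgue density. Here it may stay below $d$.

\subsection{Varying the jump times}
We begin with a substitute for the constant rank theorem. Related facts on level sets of Lipschitz maps can be found in \cite{ABC}.

\begin{Proposition}\label{lip}
Let $\Theta\subseteq\sR^n$ be open and let $(t,z):\Theta\to\sR\times\sR^d$ be locally Lipschitz, with $\rank Dz\le a$ almost everywhere. Let $\Sigma'\subseteq\sR\times\sR^d$ be a Borel set such that $\{s:(s,y)\in\Sigma'\}$ is Lebesgue null for every $y$. Then $(t,z)\notin\Sigma'$ almost everywhere on $\{\rank D(t,z)=a+1\}$.
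\end{Proposition}

\begin{proof}
Suppose not. Then some fixed minor of $D(t,z)$ of order $a+1$ is non-zero on a set of positive measure on which $(t,z)\in\Sigma'$. It involves the row of $t$ and the rows of a vector $z'$ formed by $a$ components of $z$. By Fubini's theorem we may freeze the variables that do not occur in the minor. So we may assume that $n=a+1$ and that $\gamma=\det D(t,z')$ is non-zero on a set $Z\subseteq\{(t,z)\in\Sigma'\}$ of positive measure.

Choose a density point in $Z$ at which $(t,z')$ is differentiable and which is a Lebesgue point of $\gamma$. After translations and a linear change of $\theta$, this point is $0$, $(t,z')(\theta)=\theta+o(|\theta|)$ and $\gamma(0)=1$. Take smooth probability densities $\eta$ and $\zeta$ with compact supports in $(-1,1)$ and $(-1,1)^a$, where $\zeta=1$ if $a=0$. Let $C_\veps=(-2\veps,2\veps)^{a+1}$. Let $\Lambda$ be the restriction to $(-\veps,\veps)\times\sR^d$ of the image under $(t,z)$ of the signed measure $1_{C_\veps}\zeta(z'/\veps)\gamma\,d\theta$.

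If $\veps$ is small, then for every $f\in C_c^\infty((-\veps,\veps)\times\sR^d)$ the Lipschitz function $\psi=f(t,z)\zeta(z'/\veps)$ has compact support in $C_\veps$. Therefore
\[
\int_{C_\veps}\det D(\psi,z')\,d\theta=0 .
\]
For smooth maps this is Stokes' theorem, and it extends to Lipschitz maps by mollification and bounded convergence. Now $D\psi$ equals $\partial_tf(t,z)\zeta(z'/\veps)Dt$ plus a linear combination of rows of $Dz$. That combination contributes nothing to the determinant, because $\rank Dz\le a$. Hence $\int\partial_tf\,d\Lambda=0$ for all such $f$.

It follows that $\Lambda$ is the product of Lebesgue measure on $(-\veps,\veps)$ and a signed measure on $\sR^d$. In particular $|\Lambda|(\Sigma')=0$, so
\[
\Big|\int\eta(t/\veps)\,d\Lambda\Big|\le \text{const}\cdot\text{Leb}(C_\veps\setminus Z)=o(\veps^{a+1}).
\]
But the integral equals $\int_{C_\veps}\eta(t/\veps)\zeta(z'/\veps)\gamma\,d\theta=\veps^{a+1}(1+o(1))$, a contradiction.
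\end{proof}

Assume (L) or (R). Under (L) we use the single set $H_1$ of those $x\in\sE$ for which $\tau(x)<\infty$ and $\hh(x,\tau(x))\in G$, and we only consider starting points in $\sEE$.

Fix a starting point $x$. A \emph{pattern} is a sequence $\omega=(\alpha_k,j_k)_{k\le n}$. Here $j_k=0$ stands for a voluntary jump, and $j_k\ge1$ for a forced jump at the end of a segment that starts in $H_{j_k}$. For $\theta\in(0,\infty)^n$ define $t_0=0$, $q_0=x$ and
\begin{equation}\label{rec}
t_k-t_{k-1}=\begin{cases}\theta_k,&j_k=0,\\ \tau(q_{k-1}),&j_k\ge1,\end{cases}\qquad
w_k=\hh(q_{k-1},t_k-t_{k-1}),\qquad q_k=g_{\alpha_k}(w_k).
\end{equation}
Let $\Theta=\Theta(x,\omega)$ be the set of $\theta$ such that for every $k\le n$ we have $\kappa(w_k,\alpha_k)>0$ and
\[
\theta_k<\tau(q_{k-1}),\ \la(w_k)>0\quad\text{if }j_k=0,\qquad\quad q_{k-1}\in H_{j_k}\quad\text{if }j_k\ge1 .
\]
At a forced jump $\theta_k$ is a dummy variable, which we realize as an independent standard exponential variable. The first $n$ jumps of $X$ then define a random pair $(\omega,\theta)$, provided they exist and, under (L), the forced ones start in $G$. Under $P_x$ this pair has the density
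\begin{equation}\label{dens}
1_{\Theta}(\theta)\prod_{k\le n}\kappa(w_k,\alpha_k)\exp\Big(-\int_0^{t_k-t_{k-1}}\la(\hh(q_{k-1},s))\,ds\Big)\prod_{j_k=0}\la(w_k)\prod_{j_k\ge1}e^{-\theta_k}
\end{equation}
with respect to the product of $\rho^{\otimes n}$, counting measure and Lebesgue measure.

Under (L), the set $\Theta$ is open and $t_k,w_k,q_k$ are locally Lipschitz on it. This follows by induction on $k$ from (L$_1$), (L$_2$) and two consequences of transversality. First, the function $\tau$ on $\sE$ is lower semicontinuous at each point of $\sEE\cup(G\cap\Gamma^\star)$. Second, if such a point lies in $H_1$, then a neighbourhood of it in $\sE$ lies in $H_1$ and $\tau$ is Lipschitz there. Indeed, near the exit $b(\hh(y,s))$ is Lipschitz in $y$, and its $s$-derivative is negative and bounded away from zero. By (L$_3$), the density \eqref{dens} is strictly positive on $\Theta$.

Under (R), we use the analytic extensions in \eqref{rec}. They define analytic maps $t_k,w_k,q_k$ on an open set containing $\Theta$.

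In both cases these maps are differentiable almost everywhere, hence a.s.\ at the random point $\theta$. At such points we put
\[
A_k=Dq_k-r(q_k)Dt_k,\qquad B_k=Dw_k-r(w_k)Dt_k,\qquad R_k=\rank A_k .
\]
Then $R_0=0$ and $R_k\le d$. The linear map $(s,v)\mapsto v-s\,r(q_k)$ has a one-dimensional kernel, so
\[
e_k:=\rank D(t_k,q_k)-R_k\in\{0,1\}.
\]
The numbers $R_k$ and $e_k$ are Borel functions of $(x,\omega,\theta)$ and depend only on the first $k$ jumps.

\begin{Proposition}\label{rank}
Fix $x$, a pattern and a thin set $\Sigma$. The following hold for almost every $\theta\in\Theta$.
\begin{enumerate}
\item[(a)] Under {\rm(L)}, $R_k+e_k=R_{k-1}+1$ if $j_k=0$, and $R_k=R_{k-1}$ if $j_k\ge1$.
\item[(b)] Under {\rm(R)}, $R_k+e_k\ge R_{k-1}+\ind{j_k=0}-\dim\ker Dg_{\alpha_k}(w_k)$.
\item[(c)] If $e_k(\theta)=1$, and $R_k\le R_k(\theta)$ almost everywhere in a neighbourhood of $\theta$, then $(t_k(\theta),q_k(\theta))\notin\Sigma$.
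\end{enumerate}
\end{Proposition}

\begin{proof}
Let $(t,q)$ be a locally Lipschitz map into $\sR\times\Omega$ that is differentiable at $\theta$. Let $c$ be such that the trajectory of $q(\theta)$ stays in $\Omega$ between the times $0$ and $c-t(\theta)$. The map $z=\hh(q,c-t)$ is Lipschitz near $\theta$. It is the composition of $\hh(q,t(\theta)-t)$, whose derivative at $\theta$ is $Dq-r(q)Dt$, with the locally bi-Lipschitz map $\hh(\cdot,c-t(\theta))$. Hence
\begin{equation}\label{ker}
z(\theta+hv)-z(\theta)=o(h)\quad\Longleftrightarrow\quad (Dq-r(q)Dt)v=0\text{ at }\theta .
\end{equation}
Since $\hh(w_k,c-t_k)=\hh(q_{k-1},c-t_{k-1})$, this gives $\ker B_k=\ker A_{k-1}$. Thus $\rank D(t_k,w_k)\ge R_{k-1}$. If $j_k=0$, then $\partial_{\theta_k}(t_k,w_k)=(1,r(w_k))$, and so $\rank D(t_k,w_k)=R_{k-1}+1$. Part (b) now follows from the chain rule.

Under (L) the bi-Lipschitz property gives $\ker Dq_k=\ker Dw_k$, and hence $\ker D(t_k,q_k)=\ker D(t_k,w_k)$. This proves (a) for $j_k=0$. If $j_k\ge1$, then $w_k$ stays in $G$, so $\nabla b\cdot Dw_k=0$. As $\nabla b\cdot r\ne0$, we get $\ker B_k=\ker D(t_k,w_k)$. In the same way $\ker A_k=\ker D(t_k,q_k)$. Therefore $\ker A_k=\ker A_{k-1}$.

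For (c), fix an integer $a$ and a small ball on which $R_k\le a$ almost everywhere. Choose a constant $c$ close to the values of $t_k$ on the ball and put $z=\hh(q_k,c-t_k)$. By \eqref{ker}, $\ker Dz=\ker A_k$ almost everywhere. So $\rank Dz=R_k$ and $\rank D(t_k,z)=R_k+e_k$. Apply Proposition \ref{lip} with
\[
\Sigma'=\{(s,y):y\in\Omega,\ (s,\hh(y,s-c))\in\Sigma\},
\]
whose sections are null because $\Sigma$ is thin. It gives the claim almost everywhere on the part of the ball where $R_k=a$ and $e_k=1$. Countably many balls cover all points in question.
\end{proof}

\subsection{The reversed stationary process}

\begin{Theorem}\label{auto}
Let $X$ be a Davis process satisfying {\rm(L)}, and let $\nu$ be any stationary distribution for which {\rm(N)} holds and $\sigma(\Gamma\setminus G)=0$. Then
\[
\int_{\sEE}\la(x)\mu_x(\cdot)\,\nu(dx)\ll\nu .
\]
The reversed process is a Davis process whose intensity $\la^\star$ is the density of this measure, and \eqref{LP} holds with $\sigma^\star=\int_\Gamma\mu_x(\cdot)\,\sigma(dx)$.
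\end{Theorem}

\begin{proof}
Consider the jumps after time $0$. By Proposition \ref{rank}(a) the sequence $R_k$ is a.s.\ non-decreasing. Let $R_\infty\le d$ be its final value, and let $R_\infty^{(s)}$ be the same variable computed from the process restarted at time $s>0$.

Suppose that $T_i\le s<T_{i+1}$. Locally, and up to translations of time and of $\theta_{i+1}$, the maps \eqref{rec} of the restarted process are those of the original process with $\theta_1,\dots,\theta_i$ frozen. Its matrices $A$ are therefore obtained from the original ones by deleting columns, and $R^{(s)}_\infty\le R_\infty$. By stationarity these two variables have the same distribution, so they are equal almost surely.

Put $h_a(x)=P_x(R_\infty=a)$. By the Markov property, $h_a(X_s)$ is the conditional probability of $\{R_\infty=a\}$ given the history up to time $s$. As $s\to\infty$ through the integers, it converges a.s.\ to $0$ or $1$. Its distribution does not depend on $s$, so $h_a\in\{0,1\}$ $\nu$-almost everywhere. Thus for $\nu$-almost every $x$ there is an integer $a$ with $P_x(R_\infty=a)=1$.

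Fix such an $x\in\sEE$. The density \eqref{dens} is positive on $\Theta$. Hence, for almost every pattern, $R_k\le a$ almost everywhere on the \emph{open} set $\Theta$. If the $k$th jump is voluntary and $R_{k-1}=a$, then $R_k=a$, and $e_k=1$ by Proposition \ref{rank}(a). By Theorem \ref{haz} and Proposition \ref{rank}(c), this jump is almost surely not singular.

So almost surely only finitely many voluntary jumps after time $0$ are singular. Since $J^s=dt\,\xi^s$, the singular voluntary jumps form a stationary point process, which must therefore be empty. This is the asserted absolute continuity. Voluntary jumps land in $\sEE$ and forced jumps land in $\Gamma^\star$, so Corollary \ref{iff} gives the rest.
\end{proof}

\begin{remark}
For i.i.d.\ random diffeomorphisms a related property, namely that almost every map sends a stationary measure to one absolutely continuous with respect to it, follows from finiteness of the Furstenberg entropy. That route uses moment assumptions; see \cite{BRH} and the references there. Theorem \ref{auto} has none, and relies on the freedom to vary the jump times.
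\end{remark}

\subsection{The number of singular jumps}

\begin{Theorem}\label{count}
Let $X$ be a Davis process satisfying {\rm(R)}, with any initial distribution for which {\rm(N)} holds. Almost surely, for all $n$ with $T_n<\infty$,
\begin{equation}\label{bound}
\#\{1\le k\le n:\text{jump $k$ is singular}\}\le d+\sum_{k=1}^n\Big(\ind{W_k\in\Gamma}+\dim\ker Dg_{\alpha_k}(W_k)\Big).
\end{equation}
In the stationary case
\begin{equation}\label{rate}
\xi^s(\sE)\le\sigma(\Gamma)+\iint\dim\ker Dg_\alpha(x)\,\kappa(x,\alpha)\,\rho(d\alpha)\,\xi_W(dx).
\end{equation}
In particular, suppose that there are no forced jumps and that the $g_\alpha$ are immersions. Then at most $d$ jumps in $(0,\infty)$ are singular, and every stationary version of $X$ reverses to a Davis process.
\end{Theorem}

\begin{proof}
The rank of an analytic matrix function is locally constant outside a null set. Take the thin set $\Sigma$ of Theorem \ref{haz} and condition on $X_0$. By \eqref{dens} and Proposition \ref{rank}(c), almost surely every singular jump has $e_k=0$. By Proposition \ref{rank}(b),
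\[
1-e_k\le R_k-R_{k-1}+\ind{W_k\in\Gamma}+\dim\ker Dg_{\alpha_k}(W_k).
\]
Summing and using $R_n\le d$ gives \eqref{bound}. For \eqref{rate}, apply \eqref{bound} to the jumps in $(0,t]$, take expectations, divide by $t$ and let $t\to\infty$. The last statement follows from \eqref{bound}, \eqref{rate} and Corollary \ref{iff}.
\end{proof}

\subsection{Randomly switched vector fields}
Let $X$ follow one of finitely many locally Lipschitz fields $r_i$ on an open set, without forced jumps, and switch from $r_i$ to $r_j$ at a continuous rate $\la_{ij}(x)\ge0$. Condition (L) holds with $g_j(x,i)=(x,j)$. By Theorem \ref{auto}, every non-explosive stationary distribution $\nu=(\nu_i)$ satisfies $\la_{ji}\nu_j\ll\nu_i$. The reversed process switches between the fields $-r_i$ at the rates
\[
\la^\star_{ij}=\frac{d(\la_{ji}\nu_j)}{d\nu_i}.
\]
For positive $C^1$ densities this is the formula of \cite{FGR}. Here the $\nu_i$ may be singular with respect to Lebesgue measure. The theorem applies in the same way to additive jumps $g_\alpha(x)=x+\alpha$ with an arbitrary distribution of $\alpha$.

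\subsection{Sawtooth and renewal age processes}
Let $X$ increase at unit speed on $[0,1)$, with $\la=0$, and jump from $1$ according to an arbitrary distribution $\mu_1$ on $[0,1)$. In the stationary case $\xi_Q$ is a multiple of $\mu_1$, and $I_z$ is a multiple of the translate of $\mu_1$ by $-z$. So \eqref{Fstar} reads
\[
F^\star(x,s)=\frac{\mu_1([0,x-s))}{\mu_1([0,x))}.
\]
The choice $\mu_1=\frac12(\delta_0+\delta_{1/2})$ is the example of \cite{LP} in which (D$_1$) fails. Its reversal jumps with probability $1/2$ on reaching $1/2$. If $\mu_1$ is the Cantor distribution, the reversed hazard is continuous and singular. In fact every distribution on $(0,1]$ occurs as the time between reversed jumps, so general survival functions cannot be avoided in Theorem \ref{stat}.

If $\mu_1$ is singular, every jump is both forced and singular. The jump maps $g_\alpha(x)=x-\alpha$ have corank $0$, and \eqref{rate} is an equality.

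For the age process of a Poisson process we have $r=1$, $\la=1$ and $g(x)=0$, and we may take $\sEE=\sR$. No jump is forced, every jump is singular, and the corank is $1$. Again \eqref{rate} is an equality. Hence neither coefficient in the sum in \eqref{bound} can be lowered, and ``bi-Lipschitz'' cannot be replaced by ``Lipschitz'' in Theorem \ref{auto}.

\subsection{A TCP process in dimension $d$}
On $\sR^d$ let $r=(1,0,\dots,0)$, $\la=1$ and $X_0=0$, with the single jump map
\[
g(x_1,\dots,x_d)=(x_d/2,x_1,\dots,x_{d-1}).
\]
For $d=1$ this is the TCP window size process with halving. For $k<d$ the first coordinate of $Q_k$ is zero, and $Q_d=(\theta_1/2,\theta_d,\dots,\theta_2)$. So the first $d$ jumps land in the thin set
\[
\{(t,y):y_1=0\ \text{ or }\ t=2y_1+y_2+\dots+y_d\}
\]
and are singular. By Theorem \ref{count} no later jump is. The constant $d$ is therefore optimal, and Theorem \ref{auto} does not extend to non-stationary processes.

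\subsection{Jumps on a Cantor set}
The last example has a $C^\infty$ flow and jump maps that are $C^\infty$ diffeomorphisms. Its state space is $(\sR/\sZ)\times\sR$, which we identify with the punctured plane, and $r=(1,0)$.

Construct a Cantor set $C\subseteq[0,1/2]$ by removing, at step $n$, an open interval of length $8^{-n}$ from the middle of each remaining interval. It has positive Lebesgue measure. For $x\in C$ let $\veps_n(x)\in\{0,1\}$ indicate on which side of the $n$th cut $x$ lies. Extend $\veps_n$ to a smooth function $\sR/\sZ\to[0,1]$ whose $j$th derivative is $O(8^{nj})$ for each $j$. Put
\[
a_n=10^{n^2+n},\qquad b_n=10^{n^2},\qquad \psi=\sum_{n\ge1}10^{-a_n}\veps_n\in C^\infty,
\]
and use the jump maps $g_\alpha(x,y)=(x,\psi(x)+10^{-\alpha}y)$, $\alpha=1,2,\dots$. Let $\Sigma_0$ be the set of $(t,x,y)$ such that $x\in C$ and the $a_n$th decimal digit of $y$ is $\veps_n(x)$ for all large $n$. For fixed $y$ only countably many $x$ qualify, so $\Sigma_0$ is thin.

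Consider a finite or infinite sum
\begin{equation}\label{sum}
y=\sum_{i\ge0}10^{-s_i}\psi(x_i),\qquad x_i\in C,\quad 0=s_0<s_1<\dots\text{ integers}.
\end{equation}
Suppose that
\begin{equation}\label{gap}
\text{for all large $n$, no $s_i$ lies in }(4^nb_n,b_{n+1}).
\end{equation}
We claim that $(t,x_0,y)\in\Sigma_0$. Expand $y$ into the terms $\veps_j(x_i)10^{-a_j-s_i}$ and let $n$ be large. The terms with $j<n$ and $s_i\le4^nb_n$ are integer multiples of $10^{1-a_n}$, because $a_{n-1}+4^nb_n<a_n$. The term with $(j,i)=(n,0)$ is $\veps_n(x_0)10^{-a_n}$. The remaining terms add up to at most
\[
\frac{10}9\Big(n10^{-b_{n+1}}+10^{-a_n-1}+\sum_{j>n}10^{-a_j}\Big)<10^{-a_n}.
\]
This proves the claim.

First take $\la=1$, $\alpha=1$ and $X_0=(0,0)$. For any $N$, with positive probability the first $N$ jumps all occur at points $x\in C$. After each of them $y$ is a finite sum of the form \eqref{sum}, so all $N$ are singular. Hence for $C^\infty$ parameters no constant can replace $d$ in \eqref{bound}.

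Next take $\la(x,y)=1_C(x)$ and independent marks with $P(\alpha=b_j)=2^{-j}$, $j\ge1$. We construct a stationary version on the whole time axis. Let the first coordinate rotate from a uniform point and generate jumps at rate $1_C$. Define the second coordinate by \eqref{sum}, where $x_0,x_1,\dots$ are the first coordinates at the past jumps, the most recent first, and $s_i$ is the sum of the last $i$ marks. The probability that the last $4^n$ marks are all at most $b_n$ is
\[
(1-2^{-n})^{4^n}\le e^{-2^n}.
\]
By the Borel--Cantelli lemma, \eqref{gap} holds almost surely after every jump. So every jump is singular and $\xi_Q\perp\nu$. This process satisfies all of (L) except the openness in (L$_1$), which therefore cannot be dropped from Theorem \ref{auto}.

\end{document}
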